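# A Direct Proof of the Opportunity-Sensitive Welfare Representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wienand, Magdalou, Nock and Hufe (2026) characterize a one-parameter exponential family of social welfare functions. Their proof combines the Debreu–Wakker additive representation theorem with a classification of translation-invariant additive orderings. We prove their theorem in full without either result. A short comparison of three types shows that the equally distributed equivalent of two types is concave. Marginal rates of substitution therefore exist. They multiply along a chain of types, so they are exponential, and one integration gives the welfare function. We use only the expected utility theorem and elementary facts about concave functions of one variable.

## 1. Introduction

A welfare criterion is easier to assess when one can see why its axioms force it. Wienand, Magdalou, Nock and Hufe (2026, henceforth WMNH) divide a population into $n\ge3$ equally weighted types, where type $s$ faces an income distribution $\pi_s$ with expected utility $U(\pi_s)$. They show that five axioms single out the criterion

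$$-\frac1\theta\ln\Big(\frac1n\sum_s e^{-\theta U(\pi_s)}\Big),\qquad \theta>0,$$

together with its utilitarian limit. This is their Theorem 2, on which their decompositions, dominance criterion and empirical analysis rest. Its proof imports two substantial results. Additivity comes from Debreu (1960) and Wakker (1988). The exponential form comes from Blackorby and Donaldson (1982), adapted to a bounded interval through Aczél (1966).

In this paper, we go from the axioms to the formula without first constructing an additive representation.

To see the idea, take three types with utilities $0$, $t$ and $t+t'$. Suppose that a small gain to one type is worth $r(t)$ times the same gain to a type lying $t$ below it. A gain to the top type can be converted into an equivalent gain to the bottom type directly, or by way of the middle type. The two conversions must agree, so $r(t+t')=r(t)r(t')$. Hence $r(t)=e^{-\theta t}$, and integration gives the criterion.

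**Method of proof.** The axioms say nothing about derivatives, so we must show that the rate $r$ exists. We obtain it from inequality aversion, which WMNH use only after additivity is established. With a third type available, a preference for averaging *within* a pair implies a preference for averaging *between* two indifferent pairs (Lemma 2). This yields a concave function of one variable, whose right derivative is all that we need.

**Related literature.** Our argument relates to two lines of work.

The first avoids smoothness assumptions by starting from a general representation theorem. WMNH belong to this line. Skiadas (2016) gives a self-contained derivation of the exponential form, but assumes an additive representation. Strzalecki (2011) characterizes the same form under ambiguity, building on the variational preferences of Maccheroni, Marinacci and Rustichini (2006). From the latter paper we borrow two elementary devices, which we reprove: the derivation of expected utility and translation invariance from weak certainty independence, and the passage from quasiconcavity to concavity under translation invariance.

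The second line uses calculus and assumes smoothness. Deriving the exponential form from marginal rates of substitution goes back at least to Kolm (1976), and Tyson (2013) studies functional forms for smooth preferences systematically. Our contribution is to make this type of argument work under the WMNH axioms alone. The lemma that permits it is an inequality related to the bisymmetry law of Aczél (1948), although we use no representation theorem for bisymmetric means.

**Outline.** Sections 2 and 3 give the framework and the axioms. Sections 4 and 5 state the results, and Section 6 concludes. Appendix A contains the whole proof of the main theorem. Appendix B, which that proof does not use, recovers two companion theorems of WMNH.

## 2. Setup

Let $\mathcal Y\subset(0,\infty)$ be a compact interval of incomes. Let $\Delta(\mathcal Y)$ be the set of finitely supported probability measures on $\mathcal Y$, with the weak topology, and write $\delta_y$ for the point mass at $y$.

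The set of types $\mathcal S$ has $n$ elements. A *profile* is an element $f=(\pi_s)_{s\in\mathcal S}$ of $\mathcal F_{\mathcal S}=\Delta(\mathcal Y)^n$, which carries the product topology. Profiles are mixed type by type. The profile $f_\pi$ gives $\pi$ to every type, and $(f_{-s},\pi)$ is $f$ with $\pi_s$ replaced by $\pi$.

A *utility function* is a continuous, non-constant map $u:\mathcal Y\to\mathbb R$. We write $U(\pi)=\sum_y\pi(y)u(y)$. For a continuous, strictly increasing function $\phi$ on the range of $U$, put

$$W_{\phi,u}(f)=\phi^{-1}\Big(\frac1n\sum_{s\in\mathcal S}\phi(U(\pi_s))\Big).\tag{1}$$

Finally, let $\phi_0(t)=t$ and $\phi_\theta(t)=-e^{-\theta t}$ for $\theta>0$, and set $V_{\theta,u}=W_{\phi_\theta,u}$.

## 3. The planner's preferences

Throughout, $\succeq$ is a complete and transitive relation on $\mathcal F_{\mathcal S}$. Its upper and lower contour sets are closed, and its strict part is non-empty. The axioms are those of WMNH, with all free variables universally quantified.

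**A1 (Strict Pareto).** If $f_{\pi_s}\succeq f_{\pi'_s}$ for every $s$, then $(\pi_s)_s\succeq(\pi'_s)_s$. The conclusion is strict if one of the premises is strict.

**A2 (Separability).** If $(f_{-s},\pi)\succeq(f'_{-s},\pi)$, then $(f_{-s},\pi')\succeq(f'_{-s},\pi')$.

**A3 (Anonymity).** A profile is indifferent to each of its permutations.

**A4 (Inequality aversion).** Replacing both $\pi_s$ and $\pi_{s'}$ by $\frac12(\pi_s+\pi_{s'})$ yields a weakly preferred profile.

**A5 (Independence).** For $\alpha\in(0,1)$, if $f_\pi\succeq f_{\pi'}$, then $\alpha f_\pi+(1-\alpha)f_{\rho}\succeq\alpha f_{\pi'}+(1-\alpha)f_{\rho}$.

**A5′ (Strong independence).** For $\alpha\in(0,1)$, if $\alpha f+(1-\alpha)f_\rho\succeq\alpha f'+(1-\alpha)f_\rho$, then $\alpha f+(1-\alpha)f_{\rho'}\succeq\alpha f'+(1-\alpha)f_{\rho'}$.

In A2 and A5′ the two common distributions can be interchanged. These axioms are therefore equivalences, and they also preserve strict preference and indifference.

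## 4. Representation with equal type weights

We keep the numbering of WMNH. Their first theorem leaves the transformation $\phi$ unspecified.

**Theorem 1.** *Let $n\ge3$. Then $\succeq$ satisfies A1–A5 if and only if it is represented by $W_{\phi,u}$ for a utility function $u$ and a continuous, strictly increasing, concave $\phi$. Two such pairs $(\phi,u)$ and $(\phi',u')$ give the same preference if and only if $u'=au+b$ and $\phi'(av+b)=A\phi(v)+B$ on the range of $U$, for some $a,A>0$ and $b,B\in\mathbb R$.*

Continuity of $\phi$ is implicit in the original statement. An increasing concave function can jump only at its left endpoint, and such a jump would leave (1) undefined for some profiles.

The main theorem identifies the exponential family.

**Theorem 2.** *Let $n\ge3$. Then $\succeq$ satisfies A1–A4 and A5′ if and only if it is represented by $V_{\theta,u}$ for a utility function $u$ and some $\theta\ge0$. Two such pairs $(\theta,u)$ and $(\theta',u')$ give the same preference if and only if $u'=au+b$ and $\theta'=\theta/a$, for some $a>0$ and $b\in\mathbb R$.*

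Our proof of Theorem 2 does not use Theorem 1. It studies the common utility level $m(a,b)$ that the planner finds as good as giving two types the utilities $a$ and $b$. Strong independence makes $m(a,b)-a$ a function $g$ of the gap $b-a$. We show that $g$ is concave and that its derivative is $1/(1+e^{\theta t})$. All comparisons stay within the bounded range of $U$, so no extension to the real line is needed.

## 5. Representation with arbitrary type weights

WMNH extend both theorems to unequal weights. A *society* is a pair $(f,q)$, where $\mathcal S$ partitions a finite subset of a countably infinite set of individuals, $f\in\mathcal F_{\mathcal S}$, and $q\in\Delta(\mathcal S)$ is a probability vector. Each $\mathcal S$ has a preference $\succeq_{\mathcal S}$ as in Section 3. Let $\succeq^*$ be a continuous weak order on the disjoint union of the spaces $\mathcal F_{\mathcal S}\times\Delta(\mathcal S)$.

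**A6 (Consistency).** On societies with partition $\mathcal S$ and uniform weights, $\succeq^*$ agrees with $\succeq_{\mathcal S}$.

**A7 (Replication).** Two societies are indifferent if a bijection between their types preserves weights and distributions and multiplies all type sizes by the same positive integer.

**A8 (Splitting).** Splitting a type of positive weight into two types with the same distribution and the same total weight yields an indifferent society.

Define $W_{\phi,u}(f,q)$ by (1), with the weights $q(s)$ in place of $1/n$.

**Theorem 3.** *Let every $\succeq_{\mathcal S}$ satisfy A1–A5. Then A6–A8 hold if and only if, for a single pair $(\phi,u)$ as in Theorem 1, $W_{\phi,u}$ represents $\succeq^*$ and, at uniform weights, every $\succeq_{\mathcal S}$. If the $\succeq_{\mathcal S}$ also satisfy A5′, one can take $\phi=\phi_\theta$.*

## 6. Conclusion

The exponential criterion follows from two comparisons among three types. The first shows that marginal rates of substitution exist, and the second shows that they multiply. The shortcut depends on anonymity and inequality aversion, so it does not replace Debreu's theorem in general. Both assumptions are, however, among the axioms of the theorem considered here.

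## References

Aczél, J. (1948). On mean values. *Bulletin of the American Mathematical Society*, 54, 392–400.

Aczél, J. (1966). *Lectures on Functional Equations and Their Applications*. Academic Press.

Blackorby, C. and Donaldson, D. (1982). Ratio-scale and translation-scale full interpersonal comparability without domain restrictions: admissible social-evaluation functions. *International Economic Review*, 23, 249–268.

Debreu, G. (1960). Topological methods in cardinal utility theory. In *Mathematical Methods in the Social Sciences, 1959*, Stanford University Press, 16–26.

Herstein, I. N. and Milnor, J. (1953). An axiomatic approach to measurable utility. *Econometrica*, 21, 291–297.

Kolm, S.-C. (1976). Unequal inequalities. I. *Journal of Economic Theory*, 12, 416–442.

Maccheroni, F., Marinacci, M. and Rustichini, A. (2006). Ambiguity aversion, robustness, and the variational representation of preferences. *Econometrica*, 74, 1447–1498.

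Skiadas, C. (2016). Scale or translation invariant additive preferences. Working paper, Kellogg School of Management.

Strzalecki, T. (2011). Axiomatic foundations of multiplier preferences. *Econometrica*, 79, 47–73.

Tyson, C. J. (2013). Preference symmetries, partial differential equations, and functional forms for utility. Working Paper 702, Queen Mary, University of London.

Wakker, P. (1988). The algebraic versus the topological approach to additive representations. *Journal of Mathematical Psychology*, 32, 421–435.

Wakker, P. (1989). *Additive Representations of Preferences*. Kluwer.

Wienand, T., Magdalou, B., Nock, R. and Hufe, P. (2026). Opportunity-sensitive social welfare. arXiv:2603.26853.

## Appendix A. Proof of the main theorem

We use two standard tools.

* *Expected utility* (Herstein and Milnor, 1953). Let $\succeq$ be a weak order on a convex set, whose contour sets meet every segment in a closed set. Suppose that $\pi\sim\pi'$ implies $\frac12(\pi+\rho)\sim\frac12(\pi'+\rho)$ for all $\rho$. Then $\succeq$ has an affine representation, unique up to a positive affine transformation.
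* *Concave functions.* A continuous function on an open interval that is midpoint concave near every point is concave. It then has a finite, non-increasing right derivative, is an indefinite integral of that derivative, and is differentiable outside a countable set.

In the three lemmas below, assume $n\ge3$, A1–A4, and either A5 or A5′.

**Lemma 1.** *There is a utility function $u$ such that $f_\pi\succeq f_{\pi'}$ if and only if $U(\pi)\ge U(\pi')$.*

*Proof.* Write $\pi$ for $f_\pi$. Under A5 the expected utility theorem applies directly. Under A5′, suppose that $\pi\sim\pi'$ but $\frac12(\pi+\rho)\succ\frac12(\pi'+\rho)$. Replacing $\rho$ first by $\pi$ and then by $\pi'$ gives $\pi\succ\frac12(\pi+\pi')\succ\pi'$, a contradiction. So the theorem applies in this case too.

Let $U$ be the affine representation and put $u(y)=U(\delta_y)$. The range of $U$ is an interval, and for $c$ in that range the sets $\{u\ge c\}$ and $\{u\le c\}$ are closed by continuity of $\succeq$. Hence $u$ is continuous. If $u$ were constant, A1 would make all profiles indifferent. ∎

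**Notation.** Normalize $u$ to have minimum $u(y_0)=0$ and maximum $u(y_1)=1$, and put $\ell_c=(1-c)\delta_{y_0}+c\delta_{y_1}$. Identify $x\in[0,1]^n$ with the profile $(\ell_{x_s})_s$. This identification is continuous and respects mixtures. By A1, each profile is indifferent to its vector of expected utilities, and $\succeq$ is strictly increasing in each coordinate of $x$.

We compare two pairs, or two triples, by appending the same entries to both until they have length $n$. By A2 and A3, neither the appended entries nor the order of entries matters. In particular, *a common entry can be added to two pairs, or deleted from two triples, without changing their ranking.*

By continuity and strict monotonicity, there is a unique number $m(a,b)$ between $a$ and $b$ with

$$(a,b)\sim\big(m(a,b),m(a,b)\big).$$

The function $m$ represents the ranking of pairs, so it is symmetric and strictly increasing. It is continuous, because $\{m\ge c\}$ and $\{m\le c\}$ are the contour sets of $(c,c)$.

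**Lemma 2.** *If $(v,v)\succeq(a,c)$ and $(w,w)\succeq(b,d)$, then $(v,w)\succeq(a,b)$ or $(v,w)\succeq(c,d)$. The same holds with every comparison reversed.*

*Proof.* If both conclusions fail, then

$$(a,c,w)\preceq(v,v,w)\prec(v,a,b),\qquad (b,d,v)\preceq(w,w,v)\prec(w,c,d).$$

Deleting $a$ from the ends of the first chain gives $(c,w)\prec(v,b)$. Deleting $d$ from the ends of the second gives $(v,b)\prec(c,w)$, a contradiction. The reversed statement has the same proof. ∎

The next lemma is the equalization argument familiar from the inequality of arithmetic and geometric means.

**Lemma 3.** *Let $\phi$ be continuous and strictly increasing on $[0,1]$, and suppose that*

$$\phi(m(a,b))=\tfrac12\big(\phi(a)+\phi(b)\big)\quad\text{for all }a,b\in[0,1].\tag{2}$$

*Then $W_{\phi,u}$ represents $\succeq$.*

*Proof.* Let $v=W_{\phi,u}(x)$. If $x\ne(v,\dots,v)$, there are entries $x_i<v<x_j$. Choose $z$ between them with $\phi(v)+\phi(z)=\phi(x_i)+\phi(x_j)$. Replacing $(x_i,x_j)$ by $(v,z)$ preserves $W_{\phi,u}$ and, by (2), yields an indifferent vector. It also increases the number of entries equal to $v$. Repeating this gives $x\sim(v,\dots,v)$, and constant vectors are ranked by their level. ∎

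**Proof of Theorem 2.** Assume A1–A4 and A5′.

*Step 1: reduction to one variable.* Let $0<k<1$ and $a,b\in[0,1-k]$, and put $c=m(a,b)$. Apply A5′ with $\alpha=1-k$ to the vectors $(a,b,0,\dots,0)/\alpha$ and $(c,c,0,\dots,0)/\alpha$. Their mixtures with $(0,\dots,0)$ are indifferent, so their mixtures with $(1,\dots,1)$ are too. Thus $m(a+k,b+k)=m(a,b)+k$, which also holds trivially when $k=1$. Hence there is a function $g$ on $[-1,1]$ such that

$$m(a,b)=a+g(b-a)=b+g(a-b).\tag{3}$$

Like $m$, the function $g$ is continuous and strictly increasing. Also $g(0)=0$.

*Step 2: $g$ is concave.* Fix $t_0\in(-1,1)$. Choose $a$ with $a,a+t_0\in(0,1)$, and put $c=m(a,a+t_0)$. For $t$ near $t_0$, the pair

$$P_t=\big(c-g(t),\ c-g(t)+t\big)$$

is near $(a,a+t_0)$ and so lies in $[0,1]^2$. By (3), $m(P_t)=c$.

Take $t,t'$ near $t_0$, and let $(v,w)=\frac12(P_t+P_{t'})$. By A4, the hypotheses of Lemma 2 hold for the pairs $P_t$ and $P_{t'}$. Therefore

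$$c\le m(v,w)=c-\frac{g(t)+g(t')}2+g\Big(\frac{t+t'}2\Big).$$

So $g$ is midpoint concave near every point of $(-1,1)$, and hence concave.

*Step 3: marginal rates are exponential.* Let $p$ be the right derivative of $g$ on $(-1,1)$. It is non-increasing, and it is positive because $g$ is concave and strictly increasing. Thus

$$r(t)=p(t)/p(-t),\qquad 0\le t<1,$$

is positive and non-increasing, with $r(0)=1$. For $0\le a\le b<1$ and $\lambda>0$, (3) gives, as $\varepsilon\downarrow0$,

$$m(a+\lambda\varepsilon,b)-m(a,b+\varepsilon)=p(a-b)\big(\lambda-r(b-a)\big)\varepsilon+o(\varepsilon).\tag{4}$$

Let $t,t'\ge0$ with $t+t'<1$, and take $\lambda>r(t)$ and $\mu>r(t')$. For all small $\varepsilon>0$, two applications of (4) give

$$(0,\ t,\ t+t'+\varepsilon)\ \prec\ (0,\ t+\mu\varepsilon,\ t+t')\ \prec\ (\lambda\mu\varepsilon,\ t,\ t+t').$$

Delete the entry $t$ from both ends. Then (4) shows that $r(t+t')\le\lambda\mu$. If instead $0<\lambda<r(t)$ and $0<\mu<r(t')$, both comparisons reverse and $r(t+t')\ge\lambda\mu$. Hence

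$$r(t+t')=r(t)\,r(t').$$

Put $\theta=-2\ln r(\frac12)\ge0$. The last identity gives $r(t)=e^{-\theta t}$ at the dyadic rationals in $[0,1)$, and monotonicity extends this to all of $[0,1)$.

*Step 4: integration.* By (3), $g(t)-g(-t)=t$. So for all but countably many $t\in(0,1)$ we have $p(t)+p(-t)=1$, and therefore $p(t)=1/(1+e^{\theta t})$. Integrating from $0$ and using continuity at $1$, we obtain for $t\in[0,1]$

$$g(t)=-\frac1\theta\ln\frac{1+e^{-\theta t}}2\quad(\theta>0),\qquad g(t)=\frac t2\quad(\theta=0).\tag{5}$$

Substituting (5) into (3) gives (2) with $\phi=\phi_\theta$. By Lemma 3, $V_{\theta,u}$ represents $\succeq$.

*Converse.* The function $V_{\theta,u}$ is continuous, and it is non-constant because $V_{\theta,u}(f_\pi)=U(\pi)$. It ranks profiles by $\sum_s\phi_\theta(U(\pi_s))$, which gives A1–A3. Concavity of $\phi_\theta$ gives A4. Axiom A5′ follows from the identity

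$$V_{\theta,u}\big(\alpha f+(1-\alpha)f_\rho\big)=V_{\theta,\alpha u}(f)+(1-\alpha)U(\rho).$$

*Uniqueness.* For $a>0$ we have

$$V_{\theta',\,au+b}=a\,V_{a\theta',\,u}+b,\tag{6}$$

so the stated changes of parameters preserve the preference. Conversely, let $V_{\theta,u}$ and $V_{\theta',u'}$ represent the same preference. By (6), we may assume that $u$ has range $[0,1]$. Both $U$ and $U'$ represent the ranking of the profiles $f_\pi$, so $u'=au+b$ with $a>0$. By (6) again, $V_{a\theta',u}$ represents the same preference as $V_{\theta,u}$. The function $g$ of this preference is then given by (5) with parameter $\theta$, and also with parameter $a\theta'$. Comparing derivatives at $t=\frac12$ yields $\theta=a\theta'$. ∎

## Appendix B. Proofs of the companion theorems

These proofs are included for completeness, and their methods are not new. The first is the classical construction by repeated halving (Aczél, 1948; Wakker, 1989), with Lemma 2 supplying the halving step. The second follows the replication and splitting argument of WMNH.

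**Proof of Theorem 1.** Assume A1–A5. Call a sequence $0=a_0<\dots<a_N=1$ *standard* if $(a_{i-1},a_{i+1})\sim(a_i,a_i)$ for $0<i<N$. Such a sequence satisfies

$$(a_{i+1},a_j)\sim(a_i,a_{j+1})\qquad(0\le i\le j<N).$$

For $j=i$ this is A3. For $j>i$ it follows by induction on $j$, on deleting $a_j$ from the ends of

$$(a_{i+1},a_j,a_j)\sim(a_{i+1},a_{j-1},a_{j+1})\sim(a_i,a_j,a_{j+1}).$$

Thus $m(a_i,a_j)$ depends only on $i+j$.

Refine the sequence by inserting $b_i=m(a_i,a_{i+1})$ between $a_i$ and $a_{i+1}$. Then $m(a_i,a_j)$ is the term with index $i+j$ in the refined sequence. That sequence is again standard. The condition at $b_i$ holds by definition. For the condition at $a_i$, apply both versions of Lemma 2 to the indifferent pairs $(a_{i-1},a_{i+1})$ and $(a_i,a_i)$, with $(v,w)=(b_{i-1},b_i)$. This gives $(b_{i-1},b_i)\sim(a_i,a_i)$.

Start from $(0,1)$ and refine repeatedly. After $k$ refinements, assign the value $\phi=i/2^k$ to the term with index $i$. This defines an increasing bijection from the set $D$ of all terms onto the dyadic rationals in $[0,1]$, and (2) holds on $D$.

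The set $D$ is dense. Indeed, any $x\in[0,1]$ lies in nested intervals $[c_k,d_k]$ whose endpoints are consecutive terms of the $k$th sequence. Let $c_k\to c$ and $d_k\to d$. Since $m(c_k,d_k)\in\{c_{k+1},d_{k+1}\}$, continuity gives $m(c,d)\in\{c,d\}$. Strict monotonicity then forces $c=d=x$.

Hence $\phi$ extends to an increasing homeomorphism of $[0,1]$, and (2) holds everywhere by continuity. Lemma 3 gives the representation. By A4, $m(a,b)\le\frac12(a+b)$, so (2) makes $\phi$ concave.

The converse is checked as in Theorem 2, with A5 following from $W_{\phi,u}(f_\pi)=U(\pi)$. For uniqueness, two representations satisfy $u'=au+b$ with $a>0$, as before. The functions $\phi$ and $\psi(v)=\phi'(av+b)$ then give the same equally distributed equivalents of pairs. So the continuous, strictly increasing function $\psi\circ\phi^{-1}$ preserves midpoints and is positive affine. Conversely, the stated changes replace $W_{\phi,u}$ by $aW_{\phi,u}+b$. ∎

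**Remark (two types).** WMNH note that Theorems 1 and 2 hold for $n=2$ under the Thomsen condition. Our proofs cover this case. Read $(b,c)\succeq(a,d)$ as saying that the move from $a$ to $b$ is worth at least the move from $c$ to $d$. Each chain of triples above is an instance of the transitivity of this relation between moves. Under A3, the Thomsen condition says that its symmetric part is transitive, and this suffices. In a cycle $A\succeq B\succeq C\succ A$ all moves have the same direction, say upward. Shortening $B$ and then $A$ gives, by continuity, $A'\sim B'\sim C\succ A'$, a contradiction.

**Proof of Theorem 3.** The representation clearly implies A6–A8. Conversely, assume these axioms. Fix a partition $\mathcal T$ with three types and a pair $(\phi,u)$ representing $\succeq_{\mathcal T}$, where $u$ has range $[0,1]$. Under A5′, take $\phi=\phi_\theta$.

Given any $\mathcal S$, regard the product of the two populations as a new population, partitioned by $\mathcal R=\{s\times t:s\in\mathcal S,\ t\in\mathcal T\}$. Replication and splitting turn uniform societies on either $\mathcal S$ or $\mathcal T$ into indifferent uniform societies on $\mathcal R$. By A6, a pair representing $\succeq_{\mathcal R}$ therefore represents both $\succeq_{\mathcal T}$ and $\succeq_{\mathcal S}$. By uniqueness in Theorem 1, this pair can be taken to be $(\phi,u)$.

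Let $e(c)$ be the society with distribution $\ell_c$ on a fixed one-type partition. If $q$ is positive and rational, replication and splitting turn $(f,q)$ into a uniform society with the same value $c=W_{\phi,u}(f,q)$. That society is indifferent to the one in which all its types receive $\ell_c$. Merging the types and passing to a common replication gives

$$(f,q)\sim^* e\big(W_{\phi,u}(f,q)\big).$$

The indifference relation of a continuous weak order is closed, so this holds for every $q$. Finally, A6 shows that $e(c)\succeq^*e(c')$ if and only if $c\ge c'$. ∎
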